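\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathsf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Hilbert functions of points in $\PP^1\times\PP^1$]{Universality of Hilbert functions of points in $\PP^1\times\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that deciding whether a matrix is the Hilbert function of a finite set of points in $\PP^1\times\PP^1$ over an infinite field is polynomial time equivalent to deciding whether a system of polynomial equations with integer coefficients has a solution in that field. In particular the problem is NP-hard, and its answer depends on the characteristic even for algebraically closed fields. This settles in the negative the problem of extending the numerical characterization of Geramita, Maroscia and Roberts from $\PP^n$ to $\PP^1\times\PP^1$, or to any other product of projective spaces.
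\end{abstract}

\maketitle

\section{Introduction}
The Hilbert function of a finite set of points $X\subset\PP^{n_1}\times\cdots\times\PP^{n_r}$ over a field $\K$ records the number of independent conditions that $X$ imposes on the forms of each multidegree. A basic problem is to decide which functions arise in this way. For $r=1$, A. V. Geramita, P. Maroscia and L. G. Roberts \cite{GeMR} showed that they are the eventually constant functions whose first difference satisfies Macaulay's inequalities. This criterion is easy to check and is the same over all infinite fields.

For $r\geq 2$ the problem goes back to S. Giuffrida, R. Maggioni and A. Ragusa \cite{GMR}, who studied $\PP^1\times\PP^1$. They found necessary conditions, showed that these are not sufficient, and characterized the Hilbert functions in the arithmetically Cohen--Macaulay (ACM) case. A. Van Tuyl described the eventual values of the Hilbert functions of points in $\PP^1\times\PP^1$ by the Gale--Ryser theorem \cite{VT1}, and treated ACM sets in arbitrary products \cite{VT2}. P. Bonacini and L. Marino \cite{BM} computed the Hilbert functions of further families. To our knowledge the general problem has remained open even for $\PP^1\times\PP^1$; see the book of E. Guardo and A. Van Tuyl \cite{GVT}.

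In this article we show that no criterion like that of \cite{GeMR} exists. To every abstract configuration of points and lines we associate a function which is the Hilbert function of a set of points in $\PP^1\times\PP^1$ over $\K$ exactly when the configuration can be drawn in $\PP^2$ over $\K$, see Theorem \ref{main}. For fat points in $\PP^2$ it is well known that Hilbert functions reflect the incidences among the lines through the support, see for example \cite{CHT}. Our points are reduced, and it is the second grading that detects the incidences.

In Section \ref{equations} we combine this with the encoding of equations by configurations, which goes back to K. von Staudt and underlies the universality theorems of N. Mn\"ev \cite{Mnev} and B. Sturmfels \cite{Sturmfels}. We conclude that recognizing Hilbert functions is exactly as hard as solving polynomial equations, Theorem \ref{universal}. It follows that the set of Hilbert functions is different in any two characteristics, Corollary \ref{char}, and that it cannot be recognized in polynomial time unless $\mathrm{P}=\mathrm{NP}$, Corollary \ref{hard}. The construction carries over to every product with $r\geq2$, Corollary \ref{products}. We do not treat the analogous problem for non-reduced schemes.

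\section{Preliminaries}
Let $\K$ be an infinite field and let $S=\K[x_0,x_1,y_0,y_1]$ with $\deg x_l=(1,0)$ and $\deg y_l=(0,1)$. All points are $\K$-rational. For a finite set $X\subset\PP^1\times\PP^1$ with bihomogeneous ideal $I(X)$, the \emph{Hilbert function} of $X$ is
$$
H_X(i,j)=(i+1)(j+1)-\dim_{\K}I(X)_{i,j},\qquad i,j\geq0.
$$
We use the same letter for a curve and for its equation. A curve of bidegree $(1,0)$ is a \emph{vertical line} and a curve of bidegree $(0,1)$ is a \emph{horizontal line}. A curve of bidegree $(1,1)$ is either the union of a vertical and a horizontal line, or is isomorphic to $\PP^1$. The intersection number of curves $C$ and $C'$ of bidegrees $(a,b)$ and $(a',b')$ is $C\cdot C'=ab'+a'b$. By B\'ezout's theorem, a form of bidegree $(i,j)$ is divisible by a vertical line, a horizontal line or an irreducible $(1,1)$-curve as soon as it vanishes at more than $j$, $i$ or $i+j$ of its points, respectively. We set
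$$
\chi_{a,b}(i,j)=(i+1)(j+1)-(i+1-a)(j+1-b)
$$
and write $z_+=\max\{z,0\}$.

If $j\geq|X|-1$, the forms of degree $j$ in $y_0,y_1$ separate the horizontal lines that meet $X$. This gives the well known formula \cite{GMR,VT1}
\begin{equation}\label{border}
H_X(i,j)=|X|-\sum_{R\text{ horizontal}}\bigl(|X\cap R|-i-1\bigr)_+\qquad\text{for } j\geq|X|-1.
\end{equation}
There is a symmetric formula for $i\geq|X|-1$. So the Hilbert function of $s$ points is determined by the $s\times s$ matrix $(H_X(i,j))_{0\leq i,j<s}$, which we call the \emph{Hilbert matrix} of $X$. By \eqref{border} this matrix determines, for each $e\geq2$, how many horizontal lines and how many vertical lines contain exactly $e$ points of $X$.

If $I(X)_{i,j}\neq0$, we call the greatest common divisor $G$ of its elements the \emph{fixed curve} of $X$ in bidegree $(i,j)$. Multiplying by monomials shows that
\begin{equation}\label{monotone}
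G\text{ divides every element of }I(X)_{u,v}\text{ for }u\leq i,\ v\leq j.
\end{equation}

\begin{definition}
A \emph{configuration} $\cL$ on $\{1,\dots,m\}$, $m\geq1$, is a list of distinct subsets $L_1,\dots,L_q$ such that any two of them have at most one common element, every element lies in at least one of them, and no two elements lie in exactly the same ones. A \emph{realization} of $\cL$ over $\K$ consists of points $p_1,\dots,p_m$ and lines $\ell_1,\dots,\ell_q$ in $\PP^2$ over $\K$ such that $p_\alpha\in\ell_c$ if and only if $\alpha\in L_c$.
\end{definition}

The points of a realization are necessarily distinct, and so are its lines.

A function $\delta$ on the subsets of a finite set is \emph{supermodular} if, for each element $C$, the difference $\delta(\cA\cup\{C\})-\delta(\cA)$ is a non-decreasing function of the subset $\cA\not\ni C$. We need the following result only to bound the running time of our construction.

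\begin{theorem}[\cite{GLS,Schrijver}]\label{submodular}
The maximum of an integer valued supermodular function which can be evaluated in polynomial time can be computed in polynomial time.
\end{theorem}

\section{Hilbert functions of points and configurations}
In this section we encode the realizability of a configuration in a single Hilbert function. We begin with two lemmas. The first is a bigraded form of a theorem of E. D. Davis \cite{Davis}; compare also \cite[Section 2]{GMR}.

\begin{lemma}\label{fixed}
Let $X\subset\PP^1\times\PP^1$ be finite, and let $0\leq a<i$ and $0\leq b<j$. Suppose that $I(X)_{i,j}\neq0$ and that, for some integer $\mu$,
$$
H_X(u,v)=\chi_{a,b}(u,v)+\mu\qquad\text{whenever }|u-i|\leq1\text{ and }|v-j|\leq1.
$$
Then the fixed curve $G$ of $X$ in bidegree $(i,j)$ has bidegree $(a,b)$, and $|X\setminus G|=\mu$.
\end{lemma}
\begin{proof}
Write $I=I(X)$. For fixed $u$, the $\K[y_0,y_1]$-module $\bigoplus_v(S/I)_{u,v}$ has positive depth, so $\bigoplus_vI_{u,v}$ is a graded free module. Let $F=\K(y_0,y_1)$ and let $U_u$ be the $F$-span of $I_{u,j}$ in $F[x_0,x_1]_u$. Its dimension is the number of free generators of degree at most $j$. Therefore
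$$
\dim_FU_u=\dim_{\K}I_{u,j}-\dim_{\K}I_{u,j-1}=u+1-a\qquad\text{for }u=i,\,i+1.
$$
Put $r=i+1-a$. Since $x_0U_i+x_1U_i\subseteq U_{i+1}$, a basis of $U_i$ has at least $2r-(r+1)=r-1$ independent linear syzygies. Let $a'$ be the degree of the greatest common divisor of $U_i$. By the Hilbert--Burch theorem the syzygies of this basis form a free module of rank $r-1$, and the degrees of its generators are positive and add up to $i-a'$. All these degrees must be one, so $i-a'=r-1$ and $a'=a$. By Gauss's lemma $G$ has degree $a$ in $x_0,x_1$. By symmetry it has degree $b$ in $y_0,y_1$.

Let $Y=X\setminus G$. By \eqref{monotone} we have $I_{u,v}=G\cdot I(Y)_{u-a,v-b}$ for $u\leq i$ and $v\leq j$. Hence
$$
H_Y(i-a-1,j-b-1)=H_Y(i-a,j-b)=\mu.
$$
Choose an affine chart $\mathbb{A}^1\times\mathbb{A}^1$ containing $Y$. The equality above says that the space of functions on $Y$ given by polynomials of bidegree at most $(i-a-1,j-b-1)$ is stable under multiplication by both coordinates. It contains $1$, so it consists of all functions on $Y$. Thus $|Y|=\mu$.
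\end{proof}

The second lemma is a geometric form of a theorem of R. Rado \cite{Rado}.

\begin{lemma}\label{general}
Let $U\subseteq S_{i,j}$ be a subspace and let $C_1,\dots,C_k\subset\PP^1\times\PP^1$ be distinct curves isomorphic to $\PP^1$. For $\cA\subseteq\{1,\dots,k\}$ let $U_\cA$ be the space of forms in $U$ that vanish on $C_l$ for all $l\in\cA$. If $Y$ consists of $n_l$ general points of $C_l$ for each $l$, then
$$
\dim\bigl(U\cap I(Y)\bigr)=\max_{\cA}\Bigl(\dim U_\cA-\sum_{l\notin\cA}n_l\Bigr).
$$
\end{lemma}
\begin{proof}
The inequality $\geq$ is clear. Regard points as elements of $U^*$, up to scalars, and take $Y$ so general that each of its subfamilies has the largest possible rank. Let $Y'$ be the set of points of $Y$ that lie in the span of the remaining ones, and let $\cA$ index the curves that meet $Y'$. No linear relation among the points of $Y$ involves a point outside $Y'$. So
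$$
\dim\bigl(U\cap I(Y)\bigr)=\dim\bigl(U\cap I(Y')\bigr)-|Y\setminus Y'|,
$$
and each $P\in Y'$ lies in the span of $Y'\setminus\{P\}$. Moving $P$ along its curve cannot raise the rank of $Y'$, so every point of that curve lies in the span of $Y'$. Therefore $U\cap I(Y')=U_\cA$. Since $|Y\setminus Y'|\geq\sum_{l\notin\cA}n_l$, the inequality $\leq$ follows.
\end{proof}

Now fix a configuration $\cL=(L_1,\dots,L_q)$ on $\{1,\dots,m\}$. Put $p=m+1$ and $\widehat L_c=L_c\cup\{p\}$. The lines of $\cL$ will become $(1,1)$-curves $D_c$ through one additional point, and each of the $p$ points will be marked by a vertical line. We will use horizontal lines to arrange that each $D_c$ in turn is the only one of these $(1,1)$-curves in the fixed curve, which lets us read off its incidences separately.

We define the integers
\begin{gather*}
w=p+2q+2,\qquad W=(2p+1)w,\qquad e_c=(2c+1)W+w\quad(1\leq c\leq q),\\
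E=e_1+\cdots+e_q,\qquad M=2(p+q+E),\qquad N=20M^2.
\end{gather*}
The \emph{model} of $\cL$ is the following abstract incidence structure. Each of its curves $C$ has a bidegree and contains $n(C)$ points, as listed here.
$$
\begin{array}{l|c|l}
\text{curve }C&\text{bidegree}&n(C)\\\hline
V_\alpha,\quad 1\leq\alpha\leq p&(1,0)&N-(2\alpha-1)w\\
R\in\cR_c,\quad 1\leq c\leq q&(0,1)&N+(2c-1)W\\
D_c,\quad 1\leq c\leq q&(1,1)&2N+2cW+w
\end{array}
$$
The $\cR_c$ are disjoint sets with $|\cR_c|=e_c$, and we call their members \emph{rows}. The points of the model are:
\begin{itemize}
\item for each $\alpha$, a point $P_\alpha$ lying exactly on $V_\alpha$ and on the $D_c$ with $\alpha\in\widehat L_c$;
\item for each $c$ and each $R\in\cR_c$, a point $Q_R$ lying exactly on $R$ and $D_c$;
\item on each curve $C$, enough \emph{free points}, lying on no other curve, to bring the total to $n(C)$.
\end{itemize}
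Let $s_0$ be the number of these points, and put $g=Ms_0$ and $s=s_0+g$. There are $M/2$ curves, each with at most $3N$ points. Hence
\begin{equation}\label{size}
2N<s_0<s\leq3M^2N<N^2/4.
\end{equation}

For a set $\cA$ of curves of the model, let $n(\cA)$ be the number of points on their union, let $(a,b)$ be the sum of their bidegrees, and put
$$
\delta_{i,j}(\cA)=n(\cA)-\chi_{a,b}(i,j).
$$
For $C\notin\cA$ let $n(C,\cA)$ be the number of points of $C$ lying on some member of $\cA$. Let $d_C(i,j)$ be $j$, $i$ or $i+j$ according as $C$ is some $V_\alpha$, a row or some $D_c$. Then
\begin{multline}\label{increment}
\delta_{i,j}(\cA\cup\{C\})-\delta_{i,j}(\cA)\\
=n(C)-d_C(i,j)-1+\sum_{C'\in\cA}C\cdot C'-n(C,\cA).
\end{multline}
Distinct curves $C,C'$ of the model share at most $C\cdot C'$ points, so $\delta_{i,j}$ is supermodular.

\begin{definition}\label{defH}
The function associated to $\cL$ is
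$$
H_\cL(i,j)=\min\bigl\{(i+1)(j+1),\ g+H_0(i,j)\bigr\},
$$
where
$$
H_0(i,j)=\begin{cases}
s_0-\max_\cA\delta_{i,j}(\cA)&\text{if }i\geq M,\ j\geq M,\\
s_0-\sum_{R}\bigl(n(R)-i-1\bigr)&\text{if }i<M,\ j\geq s_0,\\
s_0-\sum_{\alpha}\bigl(n(V_\alpha)-j-1\bigr)&\text{if }j<M,\ i\geq s_0,\\
0&\text{otherwise,}
\end{cases}
$$
and $R$ runs over all rows.
\end{definition}

This function does not depend on $\K$, and it is defined whether or not $\cL$ is realizable. We need its values in large bidegrees and near the following ones. For $-1\leq t\leq q$ and $0\leq\alpha\leq p$, let $b_t=\sum_{c>t}e_c$ and
$$
i_t=\begin{cases}N-M&\text{if }t=-1,\\ N+2tW&\text{if }t\geq0,\end{cases}
\qquad\qquad j_{t,\alpha}=N-2\alpha w+b_t.
$$
Let $\cA_{t,\alpha}$ consist of $V_1,\dots,V_\alpha$, the $b_t$ rows in $\bigcup_{c>t}\cR_c$, and
$$
\text{all the }D_c\text{ if }t=-1,\qquad\text{no }D_c\text{ if }t=0,\qquad D_t\text{ alone if }t\geq1.
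$$

\begin{lemma}\label{values}
The function $H_\cL$ has the following properties.
\begin{enumerate}
\item If $j\geq s-1$, then $H_\cL(i,j)=s-\sum_R(n(R)-i-1)_+$. If $i\geq s-1$, then $H_\cL(i,j)=s-\sum_\alpha(n(V_\alpha)-j-1)_+$.
\item Let $|u-i_t|\leq1$ and $|v-j_{t,\alpha}|\leq1$, and let $(a,b)$ be the total bidegree of $\cA_{t,\alpha}$. Then $u,v<s$ and
$$
H_\cL(u,v)=\chi_{a,b}(u,v)+s-n(\cA_{t,\alpha})<(u+1)(v+1).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\delta_{i,j}(\emptyset)=0$, we always have $g+H_0\leq s$.

(1) Let $j\geq s-1$. Then $(i+1)(j+1)\geq s$, so $H_\cL=g+H_0$ at $(i,j)$. For $i<M$ the claim is the definition. Let $i\geq M$. If $C$ is some $V_\alpha$ or $D_c$, then \eqref{increment} is at most $s_0-s+M<0$. So a set maximizing $\delta_{i,j}$ contains only rows. For such sets $\delta_{i,j}(\cA)=\sum_{R\in\cA}(n(R)-i-1)$, and the claim follows. The case $i\geq s-1$ is proved in the same way.

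(2) We have $M\leq N/2\leq u,v\leq2N$. By \eqref{size} this gives $u,v<s$ and $(u+1)(v+1)>s$. It remains to show that a set $\cA$ maximizing $\delta_{u,v}$ equals $\cA_{t,\alpha}$. For each curve $C$ we determine the sign of the increment \eqref{increment} in bidegree $(u,v)$, taken with respect to $\cA\setminus\{C\}$. A positive sign forces $C\in\cA$ and a negative sign forces $C\notin\cA$.

In each case the increment is a main term of absolute value at least $w$, plus an error between $-3$ and $p+2q+1$. The error accounts for the summand $-1$, for the differences $u-i_t$ and $v-j_{t,\alpha}$, and for the curves $V_\beta$ and $D_c$ in $\cA$, whose total contribution is between $0$ and $p+2q$. So the main term determines the sign.

For $R\in\cR_c$ the main term is $n(R)-i_t$. It equals $M+(2c-1)W$ if $t=-1$ and $(2c-2t-1)W$ otherwise. Hence the rows in $\cA$ are the $b_t$ rows with $c>t$.

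The rows share no points with $V_\beta$. So the main term for $V_\beta$ is
$$
n(V_\beta)-j_{t,\alpha}+b_t=(2\alpha-2\beta+1)w,
$$
and $V_\beta\in\cA$ if and only if $\beta\leq\alpha$.

The rows in $\cA$ contain $e_c$ points of $D_c$ if $c>t$, and none otherwise. Since $n(D_c)-e_c=2N-W$, the main term for $D_c$ is
$$
\begin{cases}
M-W+2\alpha w\geq w&\text{if }t=-1,\\
-(2t+1)W+2\alpha w\leq-w&\text{if }0\leq t<c,\\
(2\alpha+1)w\geq w&\text{if }t=c,\\
2(c-t)W+(2\alpha+1)w\leq-W&\text{if }t>c.
\end{cases}
$$
Therefore $\cA=\cA_{t,\alpha}$.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{main}
Let $\cL$ be a configuration and let $\K$ be an infinite field. The following are equivalent.
\begin{enumerate}
\item $\cL$ has a realization over $\K$.
\item $H_\cL$ is the Hilbert function of a finite set of points in $\PP^1\times\PP^1$ over $\K$.
\item $(H_\cL(i,j))_{0\leq i,j<s}$ is the Hilbert matrix of a set of $s$ points in $\PP^1\times\PP^1$ over $\K$.
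\end{enumerate}
Moreover, this matrix can be computed from $\cL$ in polynomial time.
\end{theorem}
\begin{proof}
By \eqref{size}, $s$ is bounded by a polynomial in $p$ and $q$. So the last statement follows from Theorem \ref{submodular}. The implication $(2)\Rightarrow(3)$ holds because $H_\cL(i,j)=s$ for large $i$ and $j$, by Lemma \ref{values}(1).

\smallskip
$(1)\Rightarrow(2)$. Take a realization of $\cL$. Choose affine coordinates in which no $\ell_c$ is horizontal, vertical or at infinity, and in which the $p_\alpha$ are finite, with distinct first coordinates and distinct second coordinates. Embed this affine plane in $\PP^1\times\PP^1$. Put $P_\alpha=p_\alpha$ for $\alpha\leq m$ and $P_p=(\infty,\infty)$. The closure $D_c$ of $\ell_c$ is an irreducible $(1,1)$-curve, and $P_\alpha\in D_c$ if and only if $\alpha\in\widehat L_c$. Let $V_\alpha$ be the vertical line through $P_\alpha$.

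On each $D_c$ choose $e_c$ general points to be the $Q_R$, and let $\cR_c$ be the set of horizontal lines through them. Let $Z$ be the set of all $P_\alpha$ and $Q_R$, so that $|Z|=p+E$. Add general points of the curves as free points. The resulting set $X_0$ of $s_0$ points has exactly the incidences of the model. Finally let $X$ be the union of $X_0$ and $g$ general points of $\PP^1\times\PP^1$. The only horizontal or vertical lines containing two points of $X$ are the rows and the $V_\alpha$. By \eqref{border} and Lemma \ref{values}(1), $H_X$ and $H_\cL$ agree when $i\geq s-1$ or $j\geq s-1$.

Only finitely many bidegrees remain, so we may assume that our choices are general for all of them. A general point imposes a new condition on any non-zero space of forms, hence
$$
H_X(i,j)=\min\bigl\{(i+1)(j+1),\ g+H_{X_0}(i,j)\bigr\}.
$$
In the fourth case of Definition \ref{defH} we have $(i+1)(j+1)\leq Ms_0=g$, so both $H_X$ and $H_\cL$ equal $(i+1)(j+1)$. In the second and third cases $H_{X_0}=H_0$ by \eqref{border}.

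In the first case we apply Lemma \ref{general} to $U=I(Z)_{i,j}$ and the free points. Let $\cA$ be a set of curves of total bidegree $(a,b)$, and let $Z_\cA$ be the set of points of $Z$ lying on none of them. Since $i,j\geq M$, both $i-a$ and $j-b$ are at least $|Z|$. So $Z_\cA$ imposes independent conditions in bidegree $(i-a,j-b)$, and
$$
\dim U_\cA=(i+1-a)(j+1-b)-|Z_\cA|.
$$
The points of $Z_\cA$ and the free points of the curves outside $\cA$ together number $s_0-n(\cA)$. Lemma \ref{general} now gives
$$
H_{X_0}(i,j)=\min_\cA\bigl(\chi_{a,b}(i,j)+s_0-n(\cA)\bigr)=H_0(i,j).
$$
Thus $H_X=H_\cL$.

\smallskip
$(3)\Rightarrow(1)$. Let $X$ be any set of $s$ points with the given Hilbert matrix. We recover the curves of the model from $X$, and denote them by the same letters.

By \eqref{border} and Lemma \ref{values}(1), exactly $p$ vertical lines contain at least two points of $X$, and they can be labeled $V_1,\dots,V_p$ so that $|X\cap V_\alpha|=n(V_\alpha)$. Likewise the horizontal lines containing at least two points of $X$ can be labeled by the rows so that $|X\cap R|=n(R)$.

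Let $G_{t,\alpha}$ be the fixed curve of $X$ in bidegree $(i_t,j_{t,\alpha})$. The total bidegree $(a,b)$ of $\cA_{t,\alpha}$ satisfies $a\leq p+q<i_t$ and $b\leq b_t+q<j_{t,\alpha}$. So Lemmas \ref{fixed} and \ref{values}(2) show that $G_{t,\alpha}$ has bidegree $(a,b)$ and that
\begin{equation}\label{count}
|X\cap G_{t,\alpha}|=n(\cA_{t,\alpha}).
\end{equation}
By \eqref{monotone}, $G_{t,\alpha-1}$ divides $G_{t,\alpha}$. Let $F_t$ be the product of the $b_t$ rows in $\bigcup_{c>t}\cR_c$. Each of them contains more than $i_t$ points of $X$, so $F_t$ divides $G_{t,\alpha}$. Dividing the elements of $I(X)_{i_t,j_{t,\alpha}}$ by $F_t$ we obtain
\begin{equation}\label{residual}
\text{forms of bidegree }(i_t,\,N-2\alpha w)\text{ that vanish on }X\setminus F_t.
\end{equation}

First take $t=0$. The quotient $G_{0,\alpha}/G_{0,\alpha-1}$ is a vertical line. By \eqref{count} it contains $n(V_\alpha)$ points of $X$ that are not on $G_{0,\alpha-1}$. In particular these $p$ lines are distinct. Since $n(V_1)>\cdots>n(V_p)\geq2$, induction on $\alpha$ shows that the $\alpha$-th of them is $V_\alpha$. It follows that
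\begin{equation}\label{norows}
\text{no point of }X\cap V_\alpha\text{ lies on a row.}
\end{equation}
For $\beta\leq\alpha$ we have $n(V_\beta)>N-2\alpha w$. So by \eqref{residual} and \eqref{norows}, $V_1\cdots V_\alpha$ divides $G_{t,\alpha}$ for every $t$.

Next take $t\geq1$, and define $D_t=G_{t,0}/F_t$. It has bidegree $(1,1)$, and by \eqref{count} it contains exactly $n(D_t)$ points of $X\setminus F_t$. A vertical and a horizontal line together contain at most
$$
(N-w)+\bigl(N+(2t-1)W\bigr)<n(D_t)
$$
points of $X\setminus F_t$. So $D_t$ is irreducible. Comparing bidegrees gives $G_{t,\alpha}=F_tD_tV_1\cdots V_\alpha$, up to a scalar. In the model, $n(\cA_{t,\alpha})-n(\cA_{t,\alpha-1})$ is $n(V_\alpha)-1$ if $\alpha\in\widehat L_t$ and $n(V_\alpha)$ otherwise. By \eqref{count} and \eqref{norows} we get
\begin{equation}\label{incidence}
X\cap V_\alpha\cap D_t\neq\emptyset\quad\Longleftrightarrow\quad\alpha\in\widehat L_t.
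\end{equation}
In particular $D_1,\dots,D_q$ are distinct.

Finally take $t=-1$. Each row meets $D_c$ in only one point. So $D_c$ contains at least
$$
n(D_c)-E>2N-M\geq i_{-1}+N-2\alpha w
$$
points of $X\setminus F_{-1}$. By \eqref{residual}, $D_c$ divides $G_{-1,\alpha}$. Comparing bidegrees gives
$$
G_{-1,\alpha}=F_{-1}D_1\cdots D_qV_1\cdots V_\alpha,
$$
up to a scalar. In the model, $n(\cA_{-1,\alpha})-n(\cA_{-1,\alpha-1})=n(V_\alpha)-1$. By \eqref{count} and \eqref{norows}, exactly one point of $X\cap V_\alpha$ lies on $D_1\cup\cdots\cup D_q$. Call it $P_\alpha$. Now \eqref{incidence} says that
$$
P_\alpha\in D_c\quad\Longleftrightarrow\quad\alpha\in\widehat L_c.
$$

The $P_\alpha$ are distinct, as they lie on distinct vertical lines. Under the Segre embedding of $\PP^1\times\PP^1$ in $\PP^3$, each $D_c$ is cut out by a plane through $P_p$. Projection from $P_p$ takes these planes and the points $P_1,\dots,P_m$ to a realization of $\cL$ over $\K$.
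\end{proof}

\section{Hilbert functions of points and polynomial equations}\label{equations}
In this section we draw the consequences of Theorem \ref{main}. The next proposition is a version of the classical von Staudt construction \cite{Mnev,Sturmfels}. The use of auxiliary generic parameters to avoid unwanted incidences is also known, see \cite{Lafforgue} and, over $\mathbb{R}$, \cite{KMM}. We include a proof because we need one polynomial time construction that works over all infinite fields.

\begin{proposition}\label{staudt}
From a finite system $\Sigma$ of polynomial equations with integer coefficients one can compute in polynomial time a configuration which, for every infinite field $\K$, is realizable over $\K$ if and only if $\Sigma$ has a solution in $\K$.
\end{proposition}
\begin{proof}
After naming intermediate results, we may assume that $\Sigma$ is non-empty and consists of equations of the forms $x+y=z$, $xy=z$ and $x=1$. We modify it twice.

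First, substitute $x'+x''$ for each unknown $x$. Every equation takes the form $\sum m_l=\sum m'_l$, with monomials of degree at most two. Using two new unknowns $\rho,\sigma$ for each equation, rewrite it as
$$
\rho+\sum\sigma m_l=\rho+\sum\sigma m'_l.
$$
Introduce unknowns for the partial products of each term, starting from $\sigma$, and for the partial sums of each side, starting from $\rho$, with one common unknown for the two totals. Replace each resulting addition $x+y=z$, where $x$ is the previous partial sum, by the equations $\xi y=x$, $\xi+1=\eta$ and $\eta y=z$ with new unknowns $\xi,\eta$.

The system $\Sigma_1$ so obtained has only equations of the forms $xy=z$ and $x+1=y$, each in distinct unknowns. A solution of $\Sigma_1$ with non-zero values gives a solution of $\Sigma$. Conversely, given a solution of $\Sigma$, treat all $x''$, $\rho$ and $\sigma$ as indeterminates. Then every unknown of $\Sigma_1$ becomes a non-constant rational function. Since $\K$ is infinite, $\Sigma_1$ has a solution with values in $\K\setminus\{0,1\}$.

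Second, substitute $u_x/t_x$ for each unknown $x$ of $\Sigma_1$. Using a new unknown $\tau$ for each equation, replace $xy=z$ and $x+1=y$ by
$$
\tau u_xu_yt_z=\tau t_xt_yu_z\qquad\text{and}\qquad\tau u_xt_y+\tau t_xt_y=\tau t_xu_y,
$$
respectively. Introduce one unknown for each formally distinct partial product, read from the left, with a common unknown for the two sides of the first equation. This gives a system $\Sigma_2$ of equations $x+y=z$ and $xy=z$, each in three distinct unknowns.

A solution of $\Sigma_2$ with non-zero values gives such a solution of $\Sigma_1$. Conversely, take a solution of $\Sigma_1$ with values outside $\{0,1\}$, and treat all $t_x$ and $\tau$ as indeterminates. Every unknown of $\Sigma_2$ becomes a non-zero scalar times a non-constant monomial. Unknowns with the same monomial have different scalars: these are $1$ and a value of the given solution, or else $1$, $x$ and $x+1$. Specializing the indeterminates, we conclude that $\Sigma$ is solvable if and only if $\Sigma_2$ has a solution with pairwise distinct values in $\K\setminus\{0,1\}$.

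The configuration has a base line, whose points are $\infty$, $0$, $1$ and the unknowns occurring in $\Sigma_2$. For each equation it has four more points $O,A,B,C$ and six more lines. Each of these lines contains two of the four points and one point of the base line, as follows.
$$
\begin{array}{c|cccccc}
&OA&BC&OB&OC&AB&AC\\\hline
x+y=z&\infty&\infty&0&x&y&z\\
xy=z&0&\infty&1&x&y&z
\end{array}
$$
In a realization, take the base line as the line at infinity, with coordinates in which the points $\infty,0,1$ are the directions of these slopes. The unknowns then receive distinct slopes in $\K\setminus\{0,1\}$. Up to a translation and a dilation, the first five columns force
\begin{align*}
(O,A,B,C)&=\bigl((0,0),\,(0,-y),\,(1,0),\,(1,x)\bigr)&&\text{in the first case,}\\
(O,A,B,C)&=\bigl((0,0),\,(1-y^{-1},0),\,(1,1),\,(1,x)\bigr)&&\text{in the second case.}
\end{align*}
The slope of $AC$ is $x+y$ and $xy$, respectively. So the slopes solve $\Sigma_2$.

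Conversely, given a solution with distinct values outside $\{0,1\}$, these formulas give for each equation four distinct points with no three collinear. Translating each quadruple by its own general vector avoids all incidences between the points of one quadruple and the lines of another. This gives a realization.
\end{proof}

\begin{theorem}\label{universal}
From a finite system $\Sigma$ of polynomial equations with integer coefficients one can compute in polynomial time a matrix which, for every infinite field $\K$, is the Hilbert matrix of a set of points in $\PP^1\times\PP^1$ over $\K$ if and only if $\Sigma$ has a solution in $\K$.

Conversely, from a square matrix of non-negative integers one can compute in polynomial time a system $\Sigma$ related to it in the same way.
\end{theorem}
\begin{proof}
The first statement follows from Proposition \ref{staudt} and Theorem \ref{main}.

For the second, let $(h_{ij})_{0\leq i,j<s}$ be given. We may assume that $h_{ij}\leq\min\{s,(i+1)(j+1)\}$, since otherwise we take the equation $1=0$. As $\K$ is infinite, it suffices to look for points $(a_l,b_l)$, $1\leq l\leq s$, in an affine chart. Two of them are distinct if and only if $\lambda(a_l-a_{l'})+\lambda'(b_l-b_{l'})=1$ for some $\lambda,\lambda'$. The value $H_X(i,j)$ is the rank of the matrix $T_{ij}=(a_l^ub_l^v)$, whose columns are indexed by the pairs $u\leq i$, $v\leq j$. This rank is $h_{ij}$ if and only if there are invertible matrices $A,B$ such that $AT_{ij}B$ is an identity matrix of size $h_{ij}$ bordered by zeros. Taking the entries of $A$, $B$ and their inverses as further unknowns, we obtain a system of polynomial size.
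\end{proof}

\begin{corollary}\label{char}
Let $\Pi$ be a finite set of primes. There is a function which is the Hilbert function of a set of points in $\PP^1\times\PP^1$ over an infinite field $\K$ if and only if $\operatorname{char}\K\in\Pi$. There is another for which this holds if and only if $\operatorname{char}\K\notin\Pi$.
\end{corollary}
\begin{proof}
Let $\nu$ be the product of the primes in $\Pi$. Apply Theorem \ref{universal} to the equation $\nu=0$ and to the equation $\nu x=1$.
\end{proof}

For instance, if $\cL$ is the Fano configuration, then $H_\cL$ is a Hilbert function of points exactly in characteristic two.

\begin{corollary}\label{hard}
Over every infinite field, recognizing the Hilbert matrices of sets of points in $\PP^1\times\PP^1$ is NP-hard. Over $\mathbb{R}$ this problem is complete for the existential theory of the reals. Over $\mathbb{Q}$ it is decidable if and only if Hilbert's tenth problem over $\mathbb{Q}$ is decidable.
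\end{corollary}
\begin{proof}
Over any field, Boolean satisfiability is expressed by the equations $x^2=x$ for the variables and, for each clause, the vanishing of a product of factors $x$ or $1-x$. All three statements now follow from Theorem \ref{universal}.
\end{proof}

\begin{corollary}\label{products}
Let $r\geq2$ and $n_1,\dots,n_r\geq1$. For every finite system $\Sigma$ of polynomial equations with integer coefficients there is a function on $\mathbb{N}^r$ which, for every infinite field $\K$, is the Hilbert function of a set of points in $\PP^{n_1}\times\cdots\times\PP^{n_r}$ over $\K$ if and only if $\Sigma$ has a solution in $\K$.
\end{corollary}
\begin{proof}
Let $\cL$ be given by Proposition \ref{staudt}, and consider the function $(i_1,\dots,i_r)\mapsto H_\cL(i_1,i_2)$. Its values at the unit vectors are $2,2,1,\dots,1$. So a set with this Hilbert function lies in a product of two lines and $r-2$ points. For a subset $X$ of such a product, the Hilbert function at $(i_1,\dots,i_r)$ is $H_X(i_1,i_2)$, computed in $\PP^1\times\PP^1$. The claim follows from Theorem \ref{main}.
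\end{proof}

\subsection*{Summary}
A single Hilbert function of points in $\PP^1\times\PP^1$ can force any prescribed configuration of points and lines, Theorem \ref{main}, and hence any system of polynomial equations, Theorem \ref{universal}. Therefore these Hilbert functions have no characterization that is independent of the characteristic, Corollary \ref{char}. Over a fixed infinite field they have none that can be checked in polynomial time unless $\mathrm{P}=\mathrm{NP}$, Corollary \ref{hard}. The same obstructions occur in every product of two or more projective spaces, Corollary \ref{products}.

\end{document}
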